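# Cutting runs along cosets: a short proof of the decomposition theorem and the Ackermann bound for vector addition systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leroux and Schmitz proved in 2015 that the ideal decomposition of the set of runs of a vector addition system is computable, and that reachability is in $\mathbf F_{\omega^3}$. We give a short elementary proof of both results, with the optimal bound $\mathbf F_\omega$. Instead of refining systems, we cut a single run, using one rule: if a piece of the run lies in few cosets of a smaller subspace, pass to that subspace. When the rule no longer applies, the run embeds into a pumped version of a short run, from which an ideal can be read off.

## 1. Statement

A *vector addition system* (VAS) is a finite set $A\subseteq\mathbb Z^d$ of *actions*. The $d$ coordinates are called *counters*. The *effect* $\Delta\sigma$ of a word $\sigma\in A^*$ is the sum of its letters. A *run* with label $a_1\cdots a_\ell$ is a sequence of *configurations* $c_0,\dots,c_\ell\in\mathbb N^d$ with $c_t=c_{t-1}+a_t$. Fix $x,y\in\mathbb N^d$, and let $\mathrm{Runs}(x,y)$ be the set of runs from $x$ to $y$.

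We use the order of [12]. Order the triples in $\Gamma=\mathbb N^d\times A\times\mathbb N^d$ componentwise, with equality on $A$. A *prerun* is an element of $\mathbb N^d\times\Gamma^*\times\mathbb N^d$. We write $(p,\gamma,q)\trianglelefteq(p',\gamma',q')$ if $p\le p'$, $q\le q'$, and $\gamma$ is letter by letter below a subsequence of $\gamma'$. A run is identified with the prerun formed by its source, its *steps* $(c_{t-1},a_t,c_t)$, and its target.

Downward closure is denoted by ${\downarrow}$. An *ideal* is a nonempty downward-closed set in which any two elements have a common upper bound. The *ideal decomposition* of a downward-closed set is the family of its maximal ideals.

Let $F_0(n)=n+1$ and $F_{r+1}(n)=F_r^{\,n+1}(n)$, where the exponent denotes iteration, and let $F_\omega(n)=F_{n+1}(n)$. The class $\mathbf F_\omega\subseteq\mathbf F_{\omega^3}$ consists of the problems decidable in time $F_\omega(f(n))$ for some primitive recursive $f$ [17]. Let $B_0$ be the maximum of $2$, $d$, $|A|$, and the absolute values of the entries of $x$, $y$ and the actions.

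**Theorem A.** *The set ${\downarrow}\mathrm{Runs}(x,y)$ is a finite union of ideals, and its ideal decomposition is computable in time $F_{d+3}(B_0+O(1))$. In particular, VAS reachability is in $\mathbf F_\omega$.*

This contains both main theorems of [12]: the Decomposition Theorem and the $\mathbf F_{\omega^3}$ bound. We deduce it from a combinatorial statement.

A *scheme* is an expression
$$S(n)=\alpha_0\,\beta_1^{\,n}\,\alpha_1\cdots\beta_m^{\,n}\,\alpha_m ,$$
with $\alpha_j,\beta_j\in A^*$. Empty words $\beta_j$ are omitted. The *size* of $S$ is the length of $S(1)$. The scheme is *valid* if, for every $n\ge1$, the word $S(n)$ labels a run $\rho_n$ from $x$ to $y$. It *covers* a run $\rho$ if $\rho\trianglelefteq\rho_n$ for some $n$.

**Theorem B.** *Every run from $x$ to $y$ is covered by a valid scheme of size at most $F_{d+3}(B_0)$.*

## 2. Previous proofs and what is new

Reachability was shown decidable by Mayr [14], Kosaraju [8] and Lambert [9], using what is now called the KLMST decomposition. Leroux and Schmitz [12] showed that this algorithm computes the ideal decomposition and runs in $\mathbf F_{\omega^3}$. They later refined it to obtain $\mathbf F_\omega$, and $\mathbf F_{d+4}$ for systems with states in dimension $d$ [13]. The bound $\mathbf F_\omega$ is optimal [3]. Additional work gives sharper bounds in fixed dimension, for example $\mathbf F_d$ [6]; see also [1, 4].

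Two simpler treatments of decidability alone are Leroux's proof by inductive invariants [11] and Lasota's informal exposition of KLMST [10]. Neither gives a complexity bound or the ideal decomposition. The simplest route I know to Theorem A combines the algorithm of [13] with the identification of its output as ideals in [12].

The contribution here is the proof; I claim no new complexity record. **The new device is to take the quotient of one given run by subspaces of $\mathbb Q^d$.** The only data maintained are a partition of the run into intervals and one subspace for each interval. This removes most of the usual machinery.

| In [12, 13] | Here |
|---|---|
| Families of graph sequences with $\omega$-markings, and a proof that each transformation preserves the runs | One run, which is never modified |
| Separate constructions for bounded edges (unrolling) and unpumpable counters (products) | One rule: pass to a smaller subspace |
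| Satisfiability tests and refinement of input and output markings | Not needed: the run is a solution, and there are no markings |
| Restoring strong connectivity, and enforcing nonnegativity of counters determined by the state | Each interval is a closed walk in its quotient, and every vertex contains an actual configuration |
| Ordinal ranks and length function theorems | One induction on dimension |
| Well-quasi-order theory, amalgamation, transformer relations, adherence | The ideal is read off a scheme |

Several ingredients are inherited. The linear system and the shape of the pumped runs come from Kosaraju and Lambert. Three ideas come from [13]: dimension as the measure of progress, the linear algebra in Step 2 below, and the use of Rackoff's argument [16] to find pumps. The order on runs is due to Jančar [7] and Leroux [11]. A dichotomy between thin and thick runs was used in dimension two in [2].

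Everything needed is proved below, apart from textbook facts about finite automata and Euler's theorem, which we use in the following form. A *circulation* on a finite directed graph is an edge weighting with equal inflow and outflow at every vertex. In a strongly connected graph, an integer circulation that is positive on every edge is the vector $[w]$ of edge counts of a closed walk $w$, which may start at any prescribed vertex.

## 3. Two classical lemmas

Unless stated otherwise, solutions of linear systems have entries in $\mathbb N$. The *norm* $\|z\|$ is the sum of the absolute values of the entries of $z$. A *homogeneous solution* of $Mz=b$ is a solution of $Mz=0$.

The first lemma is a bound of Pottier's type [15], proved by a simple Steinitz-type argument (compare [5]).

**Lemma 1.** *Let $Mz=b$ be a system of $m$ integer equations in which every row of $(M\mid b)$ has norm at most $s$. Let $R\ge(2s+1)^m$ be an integer. Every solution is the sum of one solution of norm at most $R$ and some homogeneous solutions of norm at most $R$.*

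*Proof.* Let $z$ be a solution with $\|z\|>R$. Build a chain $0=z_0<z_1<\dots<z_{\|z\|}=z$ as follows. Let $\theta$ grow from $0$ to $1$, and increment coordinate $i$ whenever $\theta z(i)$ reaches a positive integer. Perform simultaneous increments one at a time.

Each $z_t$ equals $\theta z-e$ for some $\theta\in[0,1]$ and some vector $e$ with entries in $[0,1]$. Hence $Mz_t=\theta b-Me$ lies in $\{-s,\dots,s\}^m$. Two of $z_0,\dots,z_R$ therefore have the same image. Their difference is a nonzero homogeneous solution below $z$, of norm at most $R$. Subtract it and repeat. ∎

The second lemma is Rackoff's argument [16], used as in [13]. In a graph labelled by vectors, a walk updates the counters by adding the labels of its edges.

**Lemma 2.** *Let $B\ge2$, $R\ge B^2$ and $H=(2R)^{(B+1)^B}$. Let $G$ be a strongly connected graph with at most $B$ vertices and labels in $\{-B,\dots,B\}^J$, where $|J|\le B$. Fix a vertex $o$ and initial values $p\in\{0,\dots,R\}^J$.*

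*Suppose some walk from $o$ keeps all counters nonnegative and takes each of them to at least $H$, possibly at different times. Then some closed walk at $o$, of length less than $H/B$, keeps all counters nonnegative from $p$ and has positive effect on each of them.*

*Proof.* Put $K_r=(2R)^{(B+1)^r}$. We prove the following claim for every $I\subseteq J$, and for any starting vertex and starting values, by induction on $|I|$.

> If some walk keeps the counters of $I$ nonnegative and takes each of them to at least $H$, then some walk of length at most $(K_{|I|}-K_0)/B$, with the same start, keeps them nonnegative and ends with all of them at least $K_0$.

For $I=\emptyset$, take the empty walk. Let $|I|=r+1$, so that $K_r\le H$. Cut the given walk at the first time some counter $i\in I$ is at least $K_r$. Before that time, the vertex and the values on $I$ have at most $BK_r^B$ combinations. By deleting repetitions, shorten the prefix to length at most $BK_r^B$.

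Every counter of $I\setminus\{i\}$ reaches $H$ in the suffix. Replace the suffix by the walk that induction gives for $I\setminus\{i\}$. Along that walk, counter $i$ loses at most $K_r-K_0$, so it stays at least $K_0$. Since $K_r\ge B^2+1$, the total length is at most
$$(B^2K_r^B+K_r-K_0)/B\le(K_{r+1}-K_0)/B .$$
This proves the claim.

Apply the claim to $J$, and then return to $o$ in fewer than $B$ steps. The return costs each counter less than $B^2\le R$, so each stays above $R$. The total length is less than $(H-2R)/B+B\le H/B$. ∎

## 4. Cutting a run

Fix a run $\rho=c_0,\dots,c_\ell$ from $x$ to $y$.

A *block* is an interval $[s,t]$ of positions, together with a subspace $V\subseteq\mathbb Q^d$ such that $c_t-c_s\in V$. We allow $s=t$. The *dimension* of the block is $\dim V$. The block *meets* a set if one of $c_s,\dots,c_t$ lies in that set.

For $B\ge B_0$, a *$B$-partition* is a partition of $\{0,\dots,\ell\}$ into at most $B$ blocks, each of which meets at most $B$ cosets of its own subspace. Given $B$, put
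$$R=B^{24B^2},\qquad H=(2R)^{(B+1)^B}.$$

A block of a $B$-partition, with subspace $V$, is **thin** if it meets at most $BH$ cosets of some proper subspace $W\subsetneq V$.

**The splitting rule.** A thin block can be cut into at most $BH$ blocks with subspace $W$. Start at its first position, and cut after its last position whose configuration is in the same coset of $W$. Repeat on what remains. The new blocks start in distinct cosets, so there are at most $BH$ of them. The result is a $(B+BH)$-partition.

**Proposition 3.** *If $\rho$ has a $B$-partition with no thin block, then $\rho$ is covered by a valid scheme of size at most $H^6$.*

We prove this in Section 5. First we deduce Theorem B, using the estimate
$$B+BH\le H^6\le F_3(B). \tag{1}$$
For the second inequality, note that $\log_2(2R)\le25B^3$ and $(B+1)^B\le2^{B^2}$. Therefore
$$\log_2\log_2(H^6)\le B^2+3B+8\le 2^{B+1}(B+1)-1=F_2(B).$$
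Since $F_2(n)\ge2^n$, it follows that $H^6\le F_2^{\,3}(B)\le F_3(B)$.

*Proof of Theorem B.* Start with $B=B_0$ and a single block with subspace $\mathbb Q^d$. Proceed in rounds. If there is a thin block, split it. Otherwise apply Proposition 3, and make this the last round. At the end of every round, replace $B$ by $F_3(B)$. By (1), every round starts with a $B$-partition, and the final value of $B$ bounds the size of the scheme.

We show the following by induction on $r$.

> A finite sequence of consecutive rounds, each of which except possibly the last splits a block of dimension at most $r$, takes the value $B$ to at most $F_{r+3}(B)$.

A block of dimension $0$ is never thin, so for $r=0$ there is at most one round.

For $r+1$, cut the sequence after each round, other than its last, that splits a block of dimension $r+1$. There are at most $B$ such blocks at the start, and none is created before the last round. So there are at most $B+1$ pieces, and the induction hypothesis applies to each. The final value is at most $F_{r+3}^{\,B+1}(B)=F_{r+4}(B)$.

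Taking $r=d$ shows that $B$ never exceeds $F_{d+3}(B_0)$. Since $B$ increases in every round, the process stops, and it yields the required scheme. ∎

## 5. Proof of Proposition 3

Number the blocks $1,\dots,k$ from left to right. Block $j$ has subspace $V_j$, first configuration $p_j$ and last configuration $q_j$. In this section, $a_j$ denotes the action that leads from $q_j$ to $p_{j+1}$.

Let $G_j$ be the quotient of block $j$ by $V_j$. Its vertices are the cosets of $V_j$ that the block meets. Its edges are the triples $(c+V_j,\,a,\,c'+V_j)$ for the steps $(c,a,c')$ inside the block. Thus $G_j$ has at most $B$ vertices and $B^2$ edges, and each of its closed walks has effect in $V_j$.

The block itself traces a closed walk at $o_j=p_j+V_j$ that uses every edge. In particular, $G_j$ is strongly connected. Let $\psi_j$ be the vector of edge counts of this walk. We extend $\Delta$ linearly to edge weightings.

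### Step 1. A linear system

The tuple $z=(p_j,\psi_j,q_j)_{j\le k}$ satisfies the equations
$$\psi_j\text{ is a circulation on }G_j,\qquad q_j=p_j+\Delta\psi_j,$$
$$p_1=x,\qquad p_{j+1}=q_j+a_j\quad(j<k),\qquad q_k=y .$$
Regard these as a linear system whose unknowns are the entries of the tuple. It has at most $2B^3$ unknowns and $4B^2$ equations, and its rows have norm at most $2B^3$. Since $4B^3+1\le B^6$, Lemma 1 applies with our $R$.

Call an unknown *unbounded* if it is positive in some homogeneous solution, and *bounded* otherwise. Lemma 1 gives a solution $z_0$ of norm at most $R$ that agrees with $z$ on all bounded unknowns. Hence
$$\text{the bounded entries of }z\text{ sum to at most }R. \tag{2}$$

By Lemma 1 with $b=0$, each unbounded unknown is positive in a homogeneous solution of norm at most $R$. Choose one such solution for each unbounded unknown, add them, and multiply by $H$. This gives a homogeneous solution
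$$h=(\hat p_j,\hat\psi_j,\hat q_j)_{j\le k},\qquad \|h\|\le2B^3RH\le H^2,$$
which is at least $H$ on unbounded unknowns and zero on bounded ones. Put
$$z'=z_0+h=(p'_j,\psi'_j,q'_j)_{j\le k}.$$
This is a solution of norm at most $2H^2$, and it agrees with $z$ on bounded unknowns.

In Steps 2 to 4 we work in one block and drop the index $j$.

### Step 2. Every edge is unbounded

Let $W\subseteq V$ be spanned by the effects of the closed walks of $G$ that use only unbounded edges. By (2), deleting the steps that use bounded edges cuts the block into at most $R+1$ pieces. Within a piece, two configurations in the same coset of $V$ differ by an element of $W$. So the block meets at most $(R+1)B\le BH$ cosets of $W$. As the block is not thin, $W=V$.

Since $\Delta\psi\in V=W$, there is a rational circulation $\varphi$, possibly with negative entries, that vanishes on bounded edges and satisfies $\Delta\varphi=\Delta\psi$. The circulation $\psi-\varphi$ has effect zero and is positive on every bounded edge of $G$. Clear its denominators, extend it by zero to all other unknowns, and add a large multiple of $h$. The result is a nonnegative homogeneous solution that is positive on every bounded edge of $G$. By the definition of "bounded", there is no such edge.

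Thus $\hat\psi$ and $\psi'$ are at least $H$ on every edge.

### Step 3. Four closed walks

Call counter $i$ *fixed* if $\xi(i)=0$ for all $\xi\in V$, and *free* otherwise. Every free counter $i$ is at least $H$ somewhere in the block. Otherwise the block would meet at most $BH$ cosets of the proper subspace $\{\xi\in V:\xi(i)=0\}$, and would be thin.

Apply Lemma 2 to the free counters $i$ with $\hat p(i)=0$. For these counters, $p'(i)=p(i)\le R$ by (2). We obtain a closed walk $u$ at $o$, of length less than $H/B$, with the following property.

- If $i$ is free and $\hat p(i)=0$, then $\Delta u(i)>0$, and $u$ keeps counter $i$ nonnegative when it starts at $p'(i)$.

Apply the same argument to the block read backwards, reversing edges and negating labels. We obtain a closed walk $v$ of $G$ at $o$, of length less than $H/B$, with the following property.

- If $i$ is free and $\hat q(i)=0$, then $\Delta v(i)<0$, and $v$ keeps counter $i$ nonnegative when it ends at $q'(i)$.

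Together, $u$ and $v$ have fewer than $H$ steps. So the circulation $\hat\psi-[u]-[v]$ is positive on every edge, as is $\psi'$. Euler's theorem gives closed walks $w$ and $\pi$ at $o$ with
$$[w]=\hat\psi-[u]-[v],\qquad[\pi]=\psi' .$$
The walk $w$ uses every edge. If $G$ has no edges, all four walks are empty. Define
$$\sigma(n)=u^n\,w^n\,\pi\,v^n .$$
Its vector of edge counts is $\psi'+n\hat\psi$. Over $\mathbb Z^d$, it therefore leads from $p'+n\hat p$ to $q'+n\hat q$.

### Step 4. The counters stay nonnegative

Put $N=H^3$. Each of $u,w,\pi,v$ has length at most $2H^2$, so during one copy of any of them a counter moves by at most $2BH^2\le N$. Let $n\ge N$, and follow $\sigma(n)$ from $p'+n\hat p$. We show that all counters stay nonnegative, and also that:

> $(*)$ Throughout $w^n\pi$, each counter is either at least $n-N$, or has the value that it has at every visit of the original block to the current vertex.

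*Fixed counters.* Let $i$ be fixed. All points of a vertex $C$ have the same $i$-th coordinate $C(i)$. This number is nonnegative because the block meets $C$. Whenever $\sigma(n)$ is at $C$, the counter equals
$$p'(i)+n\hat p(i)+C(i)-p(i).$$
If $\hat p(i)=0$, then $p'(i)=p(i)$ and the value is $C(i)$. Otherwise the value is at least $n-B^2\ge n-N$, because $C$ can be reached from $o$ in fewer than $B$ steps.

*Free counters.* Let $i$ be free, and put
$$\mu=\hat p(i)+\Delta u(i),\qquad\nu=\hat q(i)-\Delta v(i).$$
If $\hat p(i)=0$, then $\mu\ge1$ by the choice of $u$. Otherwise $\hat p(i)\ge H>|\Delta u(i)|$, and again $\mu\ge1$. Likewise $\nu\ge1$.

If $\hat p(i)=0$, the counter stays nonnegative during $u^n$ by the choice of $u$. Otherwise its value after $u^t$, for $0\le t\le n$, is
$$p'(i)+(n-t)\hat p(i)+t\mu\ \ge\ n,$$
so it stays at least $n-N$ during $u^n$. The same argument, read backwards from $q'+n\hat q$, handles $v^n$.

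Finally, $\Delta\hat\psi=\hat q-\hat p$ gives $\Delta w(i)=\nu-\mu$. The value after $u^nw^t$, for $0\le t\le n$, is therefore
$$p'(i)+(n-t)\mu+t\nu\ \ge\ n.$$
So the counter is at least $n-N$ throughout $w^n\pi$.

### Step 5. The scheme

Identify walks with their labels, and put
$$T(n)=\sigma_1(n)\,a_1\,\sigma_2(n)\cdots a_{k-1}\,\sigma_k(n).$$
The tuple $z'+nh$ solves the linear system. By Step 4, $T(n)$ thus labels a run from $x$ to $y$ for every $n\ge N$. Hence $S(n)=T(N+n)$ is a valid scheme. Its size is at most
$$k+\|z'\|+(N+1)\|h\|\le H^6 .$$

To see that $S$ covers $\rho$, choose $n$ so that $n-N$ exceeds the length of $\rho$ and every counter value in $\rho$. We embed $\rho$ into the run labelled $T(n)$.

- Map the $t$-th step of block $j$ to an occurrence of the same edge in the $t$-th copy of $w_j$. By $(*)$, the image dominates that step.
- Map each connecting step $(q_j,a_j,p_{j+1})$ to $(q'_j+n\hat q_j,\ a_j,\ p'_{j+1}+n\hat p_{j+1})$. Bounded entries are unchanged, and unbounded entries become at least $n$.

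This map is injective and preserves the order of the steps, and the two runs have the same source and target. ∎

## 6. From schemes to ideals

Let $S(n)=\alpha_0\beta_1^n\alpha_1\cdots\beta_m^n\alpha_m$ be a scheme. Put $\lambda_j=\Delta(\beta_1\cdots\beta_j)$, with $\lambda_0=0$. Read $S(1)$ and $S(n)$ from $x$ over $\mathbb Z^d$. A vector $c$ visited along $S(1)$ becomes, at the corresponding places of $S(n)$,
$$
\begin{array}{ll}
c+(n-1)\lambda_j&\text{in }\alpha_j,\\[2pt]
c+(n-1-t)\lambda_{j-1}+t\lambda_j&\text{in copy }t\text{ of }\beta_j,\quad 0\le t<n.
\end{array}\tag{3}
$$
So $S$ is valid if and only if $S(1)$ labels a run from $x$ to $y$, every $\lambda_j$ is nonnegative, and $\lambda_m=0$. These conditions can be checked directly.

For a step $\tau=(c,a,c')$ and a vector $\lambda\in\mathbb N^d$, let
$$D(\tau,\lambda)=\{(e,a,e')\in\Gamma:\ e(i)\le c(i)\text{ and }e'(i)\le c'(i)\text{ whenever }\lambda(i)=0\}.$$
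In the notation of [12], this is the downward closure of $\tau$ with $\omega$ written in the coordinates where $\lambda$ is positive.

For a valid scheme $S$, define a language $L_S\subseteq\Gamma^*$ from the sequence of steps of $\rho_1$:

- replace each step $\tau$ of $\alpha_j$ by $D(\tau,\lambda_j)\cup\{\varepsilon\}$;
- replace each factor $\beta_j$ by $\big(\bigcup_\tau D(\tau,\lambda_{j-1}+\lambda_j)\big)^*$, where $\tau$ ranges over the steps of that factor.

Put $I_S={\downarrow}x\times L_S\times{\downarrow}y$. This is the representation of ideals by products used in [12].

**Lemma 4.** *For a valid scheme $S$, the set $I_S$ is an ideal and equals ${\downarrow}\{\rho_n:n\ge1\}$.*

*Proof.* The set $I_S$ is downward closed, and by (3) it contains every $\rho_n$.

Conversely, take an element of $I_S$, and let $K\ge1$ bound its length and all its counter values. Consider $\rho_{3K}$. By (3), along $\alpha_j$ the counters in the support of $\lambda_j$ are at least $K$. Along copies $K,\dots,2K-1$ of $\beta_j$, the counters in the support of $\lambda_{j-1}+\lambda_j$ are at least $K$. In both cases the other counters have the same values as in $\rho_1$.

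So the element embeds into $\rho_{3K}$. A letter matched by a step of $\alpha_j$ goes to that step. The letters matched by the $j$-th star go to successive copies of $\beta_j$ among those $K$ copies.

One value of $K$ serves any two given elements of $I_S$, so they have a common upper bound in $I_S$. ∎

*Proof of Theorem A.* Enumerate the valid schemes of size at most $F_{d+3}(B_0)$. By Theorem B and Lemma 4,
$${\downarrow}\mathrm{Runs}(x,y)=\bigcup_S I_S .$$
In particular, $y$ is reachable from $x$ if and only if the list is nonempty.

An ideal contained in this finite union is contained in one of the $I_S$. Otherwise, choose for each $S$ an element of the ideal outside $I_S$; a common upper bound of these elements in the ideal would lie in no $I_S$. The ideal decomposition therefore consists exactly of the inclusion-maximal sets $I_S$.

It remains to test inclusions $L_S\subseteq L_{S'}$. Let $K$ exceed all counter values in the runs labelled $S(1)$ and $S'(1)$. Truncating counter values at $K$ does not affect membership in either language. The test is thus an inclusion between two regular languages over the finite alphabet $\{0,\dots,K\}^d\times A\times\{0,\dots,K\}^d$.

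The whole computation takes time elementary in $F_{d+3}(B_0)$, hence at most $F_2^{\,\kappa}(F_{d+3}(B_0))$ for an absolute constant $\kappa$. For $r\ge3$ we have $F_2(F_r(n))\le F_{r-1}^{\,n+2}(n)\le F_r(n+1)$. So the time is at most
$$F_{d+3}(B_0+\kappa)\le F_\omega(B_0+\kappa+2).$$
Since $B_0$ is at most exponential in the length of the binary input, reachability is in $\mathbf F_\omega$. ∎
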